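\documentclass[11pt,reqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,comma,numbers,sort&compress]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\vd}{\mathrm{d}}
\newcommand{\hX}{\widehat X}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Bayesian sequential estimation of a Wiener drift\\ under an arbitrary prior}
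\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The drift of a Wiener process in $\R^d$ is to be estimated with quadratic loss, at a cost $c$ per unit of observation time. For every prior with finite variance and every $c>0$, we determine the optimal stopping region and the minimal expected cost explicitly, up to factors that depend only on $d$. The optimal rule stops when an index of the posterior falls to $c$, and we show that this index is comparable to the \emph{weak fourth moment} of the posterior. The minimal cost is comparable to the prior average of a deterministic minimum over one real variable. The dependence on $d$ is sharp in the first result, and sharp up to a logarithm in the second. For log-concave priors it disappears: index and cost are both within numerical factors of their Gaussian values. Finally, we show by example that the contraction of the continuation region in time, which holds for every scalar prior, fails in the plane.
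\end{abstract}

\section{Introduction}

Suppose that data about an unknown quantity arrive continuously, that every moment of listening has to be paid for, and that the final estimate is charged its squared error. Which feature of one's current uncertainty signals that the time has come to stop? And how much does the whole enterprise cost, when it is conducted optimally?

We take up these questions for the observation process
\begin{equation}\label{E:Y}
Y(t)=Xt+W(t),\qquad 0\le t<\infty .
\end{equation}
Here $W$ is a Wiener process in $\R^d$, and the drift $X$ is an independent random vector. Of its prior distribution $\mu$ we ask only that it have a finite second moment and not be a point mass. With $\hX(t)$ the conditional mean of $X$ given the observations up to time $t$, and with $c>0$ given, the problem is to find
\begin{equation}\label{E:OSP}
C_*=\inf_\tau C(\tau),\qquad C(\tau):=\E\big[\,|X-\hX(\tau)|^2+c\tau\,\big],
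\end{equation}
together with a stopping time of $Y$ that attains the infimum.

For $d=1$ this is the problem of Ekstr\"om, Karatzas and Vaicenavicius \cite{EKV}, who attribute it to V.\,E.~Bene\v s. They solve it for Gaussian and two-point priors, and prove that the continuation region contracts in time for any prior. Control of the observations is added in \cite{EK}, and the monotonicity in time is carried over to exponential families in \cite{BW}. These general results describe the shape of the solution, but not its location or its cost. The classical quantitative theory lets $c\downarrow0$ for a fixed regular prior. It gives costs of order $\sqrt c$ for smooth densities \cite{BY67,BY68,Alvo}, and of order $c\log(1/c)$ for separated hypotheses \cite{KiS}. Our aim is a quantitative description that holds for all priors and all $c$ at once.

\medskip
\noindent{\bf Preview:}
Section~\ref{sec2} expresses the optimal rule as ``stop as soon as an index $\Gamma$ of the posterior is at most $c$''. The first main result, Theorem~\ref{T:weak}, identifies this index:
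\begin{equation}\label{E:A}
\frac{M(\mu)}{Kd}\le\Gamma(\mu)\le K M(\mu),\qquad
M(\mu):=\sup_{r>0}\,r^4\,\P\big(|X-\E X|\ge r\big).
\end{equation}
The second, Theorem~\ref{T:cost}, identifies the cost: $R/K\le C_*\le K\sqrt d\,R$, where
\begin{equation}\label{E:B}
R:=\int\inf_{t\ge0}\big\{V(t,x)+ct\big\}\,\mu(\vd x),\qquad
V(t,x):=\frac{\int|u-x|^2e^{-t|u-x|^2/2}\mu(\vd u)}{\int e^{-t|u-x|^2/2}\mu(\vd u)} .
\end{equation}
Throughout, $K$ stands for a positive numerical constant, independent of $\mu$, $c$ and $d$, whose value may change from one occurrence to the next. In particular, the scalar problem of \cite{EKV} is solved up to numerical constants for every prior. We do not claim a closed form for the boundary, and we have not tried to optimize $K$. Section~\ref{sec5} gives a solution free of dimensional factors for log-concave priors. It relies on two recent theorems from convex geometry, which are used nowhere else. Section~\ref{sec6} treats three concrete priors.

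\section{Preliminaries on the posterior and on optimal stopping}\label{sec2}

This section collects the facts we need from filtering and from optimal stopping.

\subsection{Conditioning on the observations}

We realize $Y$ as the coordinate process on path space, with its right-continuous natural filtration $\{\F(t)\}$, and write $\P_x$ for its law given $X=x$. Under $\P_x$ we have $W(t)=Y(t)-xt$. Let $m$ and $\Sigma$ be the mean and covariance matrix of $\mu$, and let $\|\cdot\|$ be the Hilbert--Schmidt norm. By the Bayes formula (see \cite{BC}), the conditional law of $X$ given $\F(t)$ is $\mu_t:=\mu_{t,Y(t)}$, where
\[
\mu_{t,y}(\vd u)\ \propto\ \exp\big\{\ip uy-t|u|^2/2\big\}\,\mu(\vd u).
\]
Its mean $\hX(t)$ is a continuous martingale, bounded in $L^2$. Its covariance matrix is denoted by $A(t)$, and $\tr A(t)$ is a continuous supermartingale.

Put $L_z(t):=\exp\{\ip z{W(t)}-t|z|^2/2\}$. Under $\P_x$ we have
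\begin{equation}\label{E:post}
\mu_t(\vd u)\ \propto\ L_{u-x}(t)\,\mu(\vd u).
\end{equation}
For a bounded stopping time $\tau$, let $\P^\tau_x$ be the restriction of $\P_x$ to $\F(\tau)$. With $D$ denoting relative entropy, Girsanov's theorem gives
\begin{equation}\label{E:KL}
\frac{\vd\P^\tau_{x+z}}{\vd\P^\tau_x}=L_z(\tau),\qquad
D\big(\P_x^\tau\,\big\|\,\P^\tau_{x+z}\big)=\frac{|z|^2}2\,\E_x\tau .
\end{equation}
The best affine estimate of $X$ from $Y(t)$ has error covariance $\Sigma(I+t\Sigma)^{-1}$, so
\begin{equation}\label{E:lin}
\E\tr A(t)\le\ell(t):=\tr\big(\Sigma(I+t\Sigma)^{-1}\big).
\end{equation}
When $\mu$ has moments of all orders, the filtering equations read
\begin{equation}\label{E:SDE}
\vd\hX=A\ud\widehat W,\qquad
\vd A=\int(u-\hX)^{\otimes2}\,\ip{u-\hX}{\vd\widehat W}\,\mu_t(\vd u)-A^2\ud t ,
\end{equation}
where $\widehat W$ is the innovations Wiener process. These are also the equations of Eldan's stochastic localization \cite{Eldan,EAM}.

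\subsection{An index for the stopping problem}

Let $g(\tau):=\E|\hX(\tau)-m|^2$ be the reduction in error achieved by time $\tau$, so that
\begin{equation}\label{E:gain}
C(\tau)=\tr\Sigma-g(\tau)+c\,\E\tau .
\end{equation}
Since $C(\tau\wedge n)\to C(\tau)$, the infimum in \eqref{E:OSP} may be taken over bounded stopping times. In the manner of Gittins \cite{Git}, we set
\[
\Gamma(\mu):=\sup\Big\{\frac{g(\tau)}{\E\tau}\ :\ \tau\text{ a bounded stopping time},\ \E\tau>0\Big\}.
\]

\begin{proposition}\label{P:index}
The stopping region for \eqref{E:OSP} is $\mathcal D=\{(t,y):\Gamma(\mu_{t,y})\le c\}$, and $\tau_*:=\inf\{t\ge0:\Gamma(\mu_t)\le c\}$ is optimal.
\end{proposition}

\begin{proof}
By \eqref{E:gain}, immediate stopping is optimal if and only if $\Gamma(\mu)\le c$. Given $\F(t)$, the process $Y(t+\cdot)-Y(t)$ has the form \eqref{E:Y} with prior $\mu_t$; this identifies $\mathcal D$. The reward $|\hX(t)-m|^2-ct$ is continuous, tends to $-\infty$, and has an integrable supremum. The first entrance time to $\mathcal D$ is therefore optimal, by the general theory \cite{ElK,Shir}.
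\end{proof}

\section{The stopping region}\label{sec3}

Proposition~\ref{P:index} only restates the problem; the task is to evaluate $\Gamma$. By \eqref{E:SDE}, error is removed at the instantaneous rate $\|A(t)\|^2$. This suggests the ``myopic'' guess that $\Gamma(\mu)$ is comparable to $\|\Sigma\|^2$. The guess is wrong in general, because a remote and improbable value of the drift can be tested for very cheaply.

Our upper bounds for $\Gamma$ compare the values of the drift two at a time. For a bounded stopping time $\tau$, write
\[
a:=\hX(\tau)-m,\qquad \theta_u:=\E_u\tau,\qquad s_u^2:=\E_u|a|^2,\qquad \Delta(u,v):=|\E_va-\E_ua| .
\]
Then $\int\theta_u\,\mu(\vd u)=\E\tau$ and $\int s_u^2\,\mu(\vd u)=g(\tau)$. Symmetrizing the identity $g(\tau)=\E\ip{X-m}a$, we obtain
\begin{equation}\label{E:pairs}
g(\tau)\le\frac12\iint|v-u|\,\Delta(u,v)\,\mu(\vd u)\mu(\vd v).
\end{equation}

\subsection{A sequential information inequality}

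The next lemma combines the Hammersley--Chapman--Robbins argument with the representation of relative entropy as an integral of $\chi^2$-divergences; for the latter, see \cite{NS}.

\begin{lemma}\label{L:two}
For equivalent probability measures $P,Q$ and a random vector $a$ that is square-integrable under both,
\[
|\E_Pa-\E_Qa|^2\le D(P\|Q)\,\E_Q|a|^2+D(Q\|P)\,\E_P|a|^2 .
\]
\end{lemma}

\begin{proof}
Let $p,q$ be densities, and put $J(\lambda):=\int(p-q)^2/((1-\lambda)p+\lambda q)$. By Cauchy--Schwarz,
\[
|\E_Pa-\E_Qa|^2\le J(\lambda)\big((1-\lambda)\E_P|a|^2+\lambda\E_Q|a|^2\big),\qquad 0<\lambda<1 .
\]
Now integrate over $\lambda$. Since $\int_0^1\frac{\lambda(q-p)^2}{p+\lambda(q-p)}\ud\lambda=q-p+p\log(p/q)$, we have $\int_0^1\lambda J(\lambda)\ud\lambda=D(P\|Q)$. By symmetry, $\int_0^1(1-\lambda)J(\lambda)\ud\lambda=D(Q\|P)$.
\end{proof}

\begin{theorem}\label{T:info}{\bf (Sharp moment bounds.)}
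If $X'$ is an independent copy of $X$, then
\[
\|\Sigma\|^2\le\Gamma(\mu)\le\tfrac14\,\E|X-X'|^4 .
\]
Neither constant can be improved.
\end{theorem}

\begin{proof}
By \eqref{E:lin} we have $g(t)/t\ge\tr(\Sigma^2(I+t\Sigma)^{-1})$, and $t\downarrow0$ gives the first inequality. Next, Lemma~\ref{L:two} and \eqref{E:KL} give
\[
\Delta^2(u,v)\le\tfrac12|v-u|^2\big(\theta_us_v^2+\theta_vs_u^2\big).
\]
Inserting this in \eqref{E:pairs} and applying Cauchy--Schwarz, we get $g(\tau)^2\le\frac14\E|X-X'|^4\cdot\E\tau\cdot g(\tau)$. This is the second inequality.

For a Gaussian prior, $A(t)=\Sigma(I+t\Sigma)^{-1}$ and $g(\tau)=\E\int_0^\tau\|A(t)\|^2\ud t$, so $\Gamma=\|\Sigma\|^2$. For a prior on $\{-1,1\}$ with mean $m\in(0,1)$, the solution in \cite[Section 4]{EKV} says that immediate stopping is optimal if and only if $\int_0^m(1-\xi^2)^{-2}\ud\xi\ge m/c$. Hence
\[
\Gamma=m\Big/\int_0^m\frac{\vd\xi}{(1-\xi^2)^2}\ \sim\ 2(1-m^2)=\tfrac14\,\E|X-X'|^4\qquad\text{as }m\uparrow1 .\qedhere
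\]
\end{proof}

\begin{remark}
The upper bound uses nothing about the model except the entropy identity in \eqref{E:KL}. Suppose one observes i.i.d.\ variables with law $Q_X$ and estimates a square-integrable $f(X)$. Let $\overline D(u,v)$ be the larger of $D(Q_u\|Q_v)$ and $D(Q_v\|Q_u)$, assumed finite. With Wald's identity in place of \eqref{E:KL}, the same proof gives
\[
\E\big|\E[f(X)\,|\,\F(\tau)]-\E f(X)\big|^2\le\tfrac12\,\E\big[|f(X)-f(X')|^2\,\overline D(X,X')\big]\cdot\E\tau .
\]
This provides an explicit sufficient condition for stopping in any such model.
\end{remark}

\subsection{The weak fourth moment}

The two bounds of Theorem~\ref{T:info} can be arbitrarily far apart. The correct quantity is the functional $M$ of \eqref{E:A}.

\begin{theorem}\label{T:weak}{\bf (The index of an arbitrary prior.)}
For every prior $\mu$ on $\R^d$,
\[
\frac{M(\mu)}{Kd}\le\Gamma(\mu)\le K\,M(\mu).
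\]
\end{theorem}

\begin{proof}
We may assume $m=0$. Write $M=M(\mu)$.

\smallskip
\emph{The upper bound.} Assume $M<\infty$, and let $\tau$ be bounded. Fix $u\ne v$, put $z=v-u$, and consider
\[
\eta:=\inf\big\{t\ge0:|\ip z{Y(t)-ut}|=1\big\}\wedge|z|^{-2},\qquad \pi(u,v):=\P_u(\eta\le\tau).
\]
Up to time $\eta$, the drifts $u$ and $v$ are hard to tell apart. Under $\P_u$ we have $L_z(\eta)\le e$, so $\P_v(\eta\le\tau)\le e\,\pi(u,v)$. On $\{\tau<\eta\}$ we have $\log L_z(\tau)\le1$ and $\tau|z|^2\le1$, whence
\[
|L_z(\tau)-1|\le e\,|\log L_z(\tau)|\le e\big(|\ip z{W(\tau)}|+|z|\sqrt\tau/2\big).
\]
The right-hand side has norm at most $5|z|\sqrt{\theta_u}$ in $L^2(\P_u)$. Now write
\[
\E_va-\E_ua=\E_u\big[(L_z(\tau)-1)a;\,\tau<\eta\big]+\E_v[a;\,\eta\le\tau]-\E_u[a;\,\eta\le\tau].
\]
By Cauchy--Schwarz,
\begin{equation}\label{E:split}
\Delta(u,v)\le5|z|\sqrt{\theta_u}\,s_u+\sqrt{\pi(u,v)}\,(s_u+2s_v).
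\end{equation}

To estimate $\pi$, work under $\P_u$ and set $N:=\ip z{W(\tau\wedge\eta)}$ and $\zeta:=|z|^2(\tau\wedge\eta)$. Optional sampling gives $\E_u[N^4-6\zeta N^2+3\zeta^2]=0$, and hence $\E_uN^4\le36\,\E_u\zeta^2$ by Cauchy--Schwarz. On $\{\eta\le\tau\}$ either $|N|=1$ or $\zeta=1$. Therefore
\begin{equation}\label{E:pi}
|z|^2\pi(u,v)\le37\,|z|^2\,\E_u\zeta^2\le37\,\E_u\,h_\tau(|z|),\qquad h_t(r):=r^2\min\{1,r^4t^2\}.
\end{equation}
If $|v|\ge|u|$, then $|z|\le2|v|$. Thus $\mu\{v:|v|\ge|u|,\ |v-u|\ge r\}\le16M/r^4$ for every $u$, and for every number $t\ge0$
\[
\int_{|v|\ge|u|}h_t(|v-u|)\,\mu(\vd v)\le16M\int_0^\infty\frac{h_t'(r)}{r^4}\ud r=16M(3t+t)=64Mt .
\]
We apply this with $t=\tau$ inside the expectation in \eqref{E:pi}, and obtain
\begin{equation}\label{E:sum}
\iint_{|u|\le|v|}|v-u|^2\pi(u,v)\,\mu(\vd u)\mu(\vd v)\le2368\,M\,\E\tau .
\end{equation}

By symmetry, the right-hand side of \eqref{E:pairs} is at most the integral of $|v-u|\Delta(u,v)$ over $\{|u|\le|v|\}$. Using \eqref{E:split}, \eqref{E:sum} and Cauchy--Schwarz, we arrive at
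\[
g(\tau)\le\Big(20\,\E|X|^2+3\sqrt{2368\,M}\Big)\sqrt{g(\tau)\,\E\tau}.
\]
Since $\E|X|^2\le\int_0^\infty2r\min\{1,M/r^4\}\ud r=2\sqrt M$, this gives $g(\tau)\le KM\,\E\tau$.

\smallskip
\emph{The lower bound.} The function $\varphi(r):=r^4\mu\{|x|\ge r\}$ is upper semicontinuous. Fix $r_0>0$, let $r$ maximize $\varphi$ over $[0,r_0]$, and put $p:=\mu\{|x|\ge r\}$. Both $r$ and $p$ are positive. From $\varphi(r/4)\le\varphi(r)$ we get $\mu\{|x|\ge r/4\}\le256p$. Consider the rule that goes on observing only while the drift appears large:
\[
t_0:=\frac{8d}{r^2},\qquad t_1:=\frac{t_0}p,\qquad
\tau:=t_1\wedge\inf\big\{t\ge t_0:|Y(t)|\le rt/2\big\}.
\]
For $|x|<r/4$ and $t\ge t_0$, the bound $\E|W(t)|^4\le3d^2t^2$ gives
\[
\P_x(\tau>t)\le\P\big(|W(t)|>rt/4\big)\le12\,t_0^2/t^2 .
\]
Hence $\E_x\tau\le13t_0$ for such $x$, and $\E\tau\le13t_0+256p\,t_1=269\,t_0$.

For $|x|\ge r$, time inversion and Doob's inequality give
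\[
\P_x(\tau<t_1)\le\P\Big(\sup_{t\ge t_0}\frac{|W(t)|}t\ge\frac r2\Big)\le\frac{4d}{r^2t_0}=\frac12 .
\]
Moreover, $\E|X-\hX(t_1)|^2\le\E|X-Y(t_1)/t_1|^2=d/t_1=pr^2/8$. By the triangle inequality in $L^2$,
\[
\sqrt{g(\tau)}\ge\big(\E[|X|^2;\tau=t_1]\big)^{1/2}-\big(\E|X-\hX(t_1)|^2\big)^{1/2}
\ge r\sqrt{p/2}-r\sqrt{p/8}=r\sqrt{p/8}.
\]
Thus $\Gamma(\mu)\ge pr^4/(64\cdot269\,d)=\varphi(r)/(Kd)$. Now let $r_0\to\infty$.
\end{proof}

The factor $d$ cannot be reduced: the standard Gaussian prior has $\Gamma=d$, while its $M$ is of order $d^2$. The upper bound has the right order for every prior carried by a line.

\begin{corollary}\label{C:region}{\bf (Location of the stopping region.)}
For every prior and every $c>0$,
\[
\big\{(t,y):M(\mu_{t,y})\le c/K\big\}\ \subseteq\ \mathcal D\ \subseteq\ \big\{(t,y):M(\mu_{t,y})\le Kdc\big\}.
\]
Moreover, it pays to take observations at \emph{every} price $c$ if and only if the function $r\mapsto r^4\,\P(|X|\ge r)$ is unbounded.
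\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:weak} to $\mu_{t,y}$ and use Proposition~\ref{P:index}. The last assertion says that $\Gamma(\mu)=\infty$ if and only if $M(\mu)=\infty$.
\end{proof}

\section{The minimal expected cost}\label{sec4}

The function $V(t,x)$ of \eqref{E:B} is the second moment about $x$ of $\mu_{t,tx}$, the posterior one would hold if the drift were $x$ and the noise happened to vanish. Thus $R$ is the cost of a fictitious problem, which has no noise and in which the duration may be chosen with knowledge of the drift. Following the posterior along the rays $y=tx$ is a familiar device in the asymptotic theory of sequential tests \cite{Schwarz}. Here it gives the right answer with no passage to the limit.

\begin{theorem}\label{T:cost}{\bf (The cost of an arbitrary prior.)}
For every prior $\mu$ on $\R^d$ and every $c>0$,
\[
R/288\le C_*\le K\sqrt d\;R .
\]
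\end{theorem}

Each inequality will follow from an estimate that holds separately for every value of the drift.

\subsection{The lower bound}

\begin{proposition}\label{P:lower}
Let $\tau$ be a bounded stopping time and $x\in\R^d$. With $\theta:=\E_x\tau$ and $\rho:=\E_x\int|u-x|^2\mu_\tau(\vd u)$, we have $V(4\theta,x)\le144\,\rho$.
\end{proposition}

\begin{proof}
We have $\rho>0$, and may assume $\rho<\infty$. Write $z=u-x$, let $B:=\{u:|z|^2\le8\rho\}$, and consider under $\P_x$ the $\F(\tau)$-measurable event
\[
G:=\Big\{\int|z|^2\mu_\tau(\vd u)\le4\rho,\quad\int_BL_z(\tau)\,\mu(\vd u)\le4\mu(B)\Big\}.
\]
Since $\E_xL_z(\tau)=1$, Markov's inequality gives $\P_x(G)\ge1/2$. On $G$ we have $\mu_\tau(B)\ge1/2$; in particular $\mu(B)>0$. By \eqref{E:post}, it follows that on $G$
\begin{equation}\label{E:onG}
\int L_z(\tau)\,\mu(\vd u)\le8\mu(B),\qquad\text{hence}\qquad\int|z|^2L_z(\tau)\,\mu(\vd u)\le32\rho\,\mu(B).
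\end{equation}
On the other hand, \eqref{E:KL} and the data processing inequality give
\[
\frac{\theta|z|^2}2\ge\P_x(G)\log\frac1{\P_{x+z}(G)}-\log2 .
\]
Thus $\E_x[L_z(\tau);G]=\P_{x+z}(G)\ge\frac14e^{-\theta|z|^2}$. Taking expectations over $G$ in \eqref{E:onG}, we find
\[
\int|z|^2e^{-\theta|z|^2}\mu(\vd u)\le128\rho\,\mu(B).
\]
The denominator of $V(4\theta,x)$ is at least $\mu(B)e^{-16\theta\rho}$. Treating the values $|z|^2\le16\rho$ separately, we conclude that
\[
V(4\theta,x)\le16\rho+\frac1{\mu(B)}\int_{|z|^2>16\rho}|z|^2e^{16\theta\rho-2\theta|z|^2}\mu(\vd u)\le16\rho+128\rho .\qedhere
\]
\end{proof}

As functions of $x$, the quantities $\theta$ and $\rho$ have $\mu$-integrals $\E\tau$ and $2\,\E\tr A(\tau)$. Choosing $t=4\theta$ in \eqref{E:B} therefore gives
\[
R\le288\,\E\tr A(\tau)+4c\,\E\tau\le288\,C(\tau).
\]
This proves the first inequality of Theorem~\ref{T:cost}.

\subsection{The upper bound}

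We use the rule of Bickel and Yahav \cite{BY67}, which stops when the remaining error equals the amount already spent:
\[
\sigma:=\inf\{t>0:\tr A(t)\le ct\}.
\]
The function $V(\cdot,x)$ is positive and continuous on $[0,\infty)$. It is non-increasing, because its derivative is $-1/2$ times a variance. Hence the equation $V(t,x)=ct$ has a unique root $T(x)>0$, and
\begin{equation}\label{E:T}
cT(x)\le\inf_{t\ge0}\{V(t,x)+ct\}.
\end{equation}
We shall compare $\E_x\sigma$ with $T(x)$. The first step is to show that no stopping rule can spend most of its time on atypical noise.

\begin{lemma}\label{L:occ}
Let $B$ be an $n$-dimensional Wiener process in some filtration, and let $\tau$ be a bounded stopping time of that filtration. Then
\[
\E\int_0^\tau\one\big\{|B(t)|^2>(n+8\sqrt n)\,t\big\}\ud t\le\tfrac14\,\E\tau .
\]
\end{lemma}

\begin{proof}
Put $\xi(t):=|B(t)|^2/t-n$. The martingale $t\xi(t)$ has quadratic variation $\int_0^t4s(\xi(s)+n)\ud s$. The process $t\xi^2(t)$ tends to zero as $t\downarrow0$, and by It\^o's formula it is the sum of a square-integrable martingale and of $\int_0^t(4n+4\xi-\xi^2)\ud s$. Since it is non-negative,
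\[
\E\int_0^\tau(\xi(t)-2)^2\ud t\le4(n+1)\,\E\tau\le8n\,\E\tau .
\]
Finally, $\xi>8\sqrt n$ implies $(\xi-2)^2\ge36n$.
\end{proof}

\begin{proposition}\label{P:upper}
For every $x\in\R^d$ we have $\E_x\sigma\le K\sqrt d\;T(x)$.
\end{proposition}

\begin{proof}
We work under $\P_x$ and write $T=T(x)$. Let $\nu$ be the law of $z=u-x$ under $\mu_{T,Tx}$, and let $\bar z$ be its mean. Then $|\bar z|^2\le\int|z|^2\nu(\vd z)=cT$. By \eqref{E:post}, the law of $z$ under $\mu_t$ is proportional to $L_z(t)\,e^{T|z|^2/2}\,\nu(\vd z)$. Let
\[
G_t:=\big\{|W(t)|^2\le(d+8\sqrt d)\,t,\quad|\ip{\bar z}{W(t)}|\le3|\bar z|\sqrt t\,\big\}.
\]
Apply Lemma~\ref{L:occ} at the times $\sigma\wedge j$, both to $W$ and (if $\bar z\neq0$) to its component along $\bar z$. It shows that at most half of $\E_x(\sigma\wedge j)$ is spent outside $G_t$. Letting $j\to\infty$, we obtain
\begin{equation}\label{E:occ}
\E_x\sigma\le2\int_0^\infty\P_x\big(G_t\cap\{\sigma>t\}\big)\ud t .
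\end{equation}

On $G_t$, Jensen's inequality bounds the normalizing constant of the posterior from below:
\[
\int L_z(t)\,e^{T|z|^2/2}\,\nu(\vd z)\ge\exp\big\{-3\sqrt{ctT}-ctT/2\big\}\ge e^{-9/2-ctT}.
\]
For $|z|^2>ct/2$ we have $ctT\le2T|z|^2$. Consequently, on $G_t$,
\[
\tr A(t)\le\int|u-x|^2\mu_t(\vd u)\le\frac{ct}2+e^{9/2}S(t),\qquad
S(t):=\int|z|^2L_z(t)\,e^{5T|z|^2/2}\,\nu(\vd z).
\]
In particular,
\begin{equation}\label{E:S}
S(t)\ge e^{-9/2}\,ct/2\qquad\text{on }G_t\cap\{\sigma>t\}.
\end{equation}

We now estimate a moment of $S(t)$ of order slightly above one. Put $\beta:=d^{-1/2}$, $q:=1+\beta\le2$ and $\gamma:=q^2-1\le3\beta$. A Gaussian integration gives
\[
\E_x\Big[L_z^q(t)\,e^{-\gamma|W(t)|^2/(2t)}\Big]=(1+\gamma)^{-d/2}\,e^{-\beta t|z|^2/2}.
\]
Using the first condition in $G_t$ and the inequality $\gamma-\log(1+\gamma)\le\gamma^2/2$, we get
\[
\E_x\big[L_z^q(t);G_t\big]\le e^{d\gamma^2/4+4\gamma\sqrt d}\,e^{-\beta t|z|^2/2}\le e^{15}\,e^{-\beta t|z|^2/2}.
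\]
For $t\ge t_0:=10\sqrt d\,T$, the norm of $L_z(t)\one_{G_t}$ in $L^q(\P_x)$ is therefore at most $e^{15}e^{-5T|z|^2/2}$. By Minkowski's inequality, that of $S(t)\one_{G_t}$ is at most $e^{15}cT$. Together with \eqref{E:S} and Markov's inequality, this gives
\[
\P_x\big(G_t\cap\{\sigma>t\}\big)\le K\,(T/t)^{1+\beta},\qquad t\ge t_0 .
\]
Hence \eqref{E:occ} yields $\E_x\sigma\le2t_0+KT/\beta\le K\sqrt d\,T$.
\end{proof}

By Proposition~\ref{P:upper} and \eqref{E:T}, the time $\sigma$ is finite and $C_*\le C(\sigma)=2c\,\E\sigma\le K\sqrt d\,R$. This completes the proof of Theorem~\ref{T:cost}.

\begin{remark}
The factor $\sqrt d$ does not come from the choice of rule. For any $\tau$, the supermartingale property gives $\E[\tr A(\tau);\tau<\sigma]\ge\E[c\sigma;\tau<\sigma]$, so $C(\tau)\ge c\,\E\sigma=C(\sigma)/2$. This is the ``ski-rental'' argument; see \cite{MT} for rules of this kind in discrete time. The content of Theorem~\ref{T:cost} is the evaluation of the cost in terms of the prior. Subsection~\ref{spike} shows that $\sqrt d$ is sharp up to a logarithm.
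\end{remark}

\section{Log-concave prior distributions}\label{sec5}

Suppose now that $\mu$ has a log-concave density on $\R^d$; uniform priors on convex bodies are an example. Every posterior then has a log-concave density too. We shall use two results from convex geometry. A random vector is called isotropic if it has mean zero and covariance $I$.
\begin{itemize}
\item[(L)] (Letwin \cite[Theorem 1.2 and the proof of Theorem 1.1]{Letwin}.) If $Z$ is isotropic and log-concave and $e$ is a unit vector, then $\|\E[\ip Ze\,Z\otimes Z]\|^2\le8$.
\item[(S)] (The slicing theorem of Klartag and Lehec \cite{KL}, which builds on \cite{Guan}.) Every log-concave probability density $f$ on $\R^n$ satisfies $(\sup f)^2\det\Cov(f)\le K^n$. In particular, its differential entropy is at least $\frac12\log\det\Cov(f)-Kn$.
\end{itemize}

\subsection{The stopping region}

\begin{theorem}\label{T:lc}{\bf (Comparison with the myopic rule.)}
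For every log-concave prior, in every dimension,
\[
\|\Sigma\|^2\le\Gamma(\mu)\le81\,\|\Sigma\|^2 .
\]
Thus it is optimal to continue when $\|A(t)\|>\sqrt c$, and to stop when $\|A(t)\|\le\sqrt c/9$.
\end{theorem}

\begin{proof}
In view of Theorem~\ref{T:info}, only the upper bound needs proof. Put
\[
B(t):=\Sigma^{1/2}A(t)\Sigma^{1/2},\qquad U(t):=\tr A(t)+\tr\Sigma-2\tr B(t)^{1/2}.
\]
This $U$ is the squared Wasserstein distance between centered Gaussian laws with covariances $A(t)$ and $\Sigma$. Clearly $U(0)=0$. Also $U\ge0$: the matrix $G:=A^{1/2}\Sigma^{1/2}$ satisfies $G^{\mathsf T}G=B$, and its trace norm $\tr B^{1/2}$ is at most $\|A^{1/2}\|\,\|\Sigma^{1/2}\|$. Since $A(t)$ is positive definite, It\^o's formula applies to $U$. We estimate its drift at a fixed time.

Let $B$ have eigenvalues $b_i^2$, with $b_i>0$, and orthonormal eigenvectors $e_i$. Let $A$ have eigenvalues $\lambda_k$ and orthonormal eigenvectors $f_k$. Under $\mu_t(\vd u)$, the vectors $Z$ and $Z'$ with coordinates
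\[
Z_i:=\ip{e_i}{\Sigma^{1/2}(u-\hX)}/b_i,\qquad Z'_k:=\ip{f_k}{u-\hX}/\sqrt{\lambda_k}
\]
are isotropic and log-concave. Each is a linear image of the other, so they differ by an orthogonal map. Put
\[
T_{ijk}:=\int Z_iZ_jZ_k'\ud\mu_t,\qquad P_{ik}:=\sum_jT_{ijk}^2 .
\]
By (L), all row sums and all column sums of $(P_{ik})$ are at most $8$. With $|b|^2=\sum_i b_i^2$, Cauchy--Schwarz gives
\begin{equation}\label{E:schur}
\sum_{i,k}P_{ik}\,b_i\lambda_k\le8\,|b|\,\|A\| .
\end{equation}

By \eqref{E:SDE}, the drift of $B$ is $-G^{\mathsf T}AG$. In the basis $(e_i)$, the coefficient of $\ip{f_k}{\vd\widehat W}$ in $\vd B$ has entries $b_ib_j\sqrt{\lambda_k}\,T_{ijk}$. In the same basis, the second derivative of $B\mapsto\tr B^{1/2}$ in a symmetric direction $H$ equals
\[
-\sum_{i,j}\frac{H_{ij}^2}{2b_ib_j(b_i+b_j)} ,
\]
by the divided-difference formula \cite[Section V.3]{Bhatia}. The drift of $-2\tr B^{1/2}$ is therefore
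\[
\tr\big(GB^{-1/2}G^{\mathsf T}A\big)+\frac12\sum_{i,j,k}\frac{b_ib_j}{b_i+b_j}\,\lambda_kT_{ijk}^2 .
\]
The symmetric matrix $GB^{-1/2}G^{\mathsf T}$ has eigenvalues $b_i$, so the first term is at most $|b|\,\|A\|$. Since $b_ib_j/(b_i+b_j)\le(b_i+b_j)/4$ and $T_{ijk}=T_{jik}$, the second term is at most $\frac14\sum P_{ik}b_i\lambda_k$. By \eqref{E:schur}, this is at most $2|b|\,\|A\|$. Finally, $|b|^2=\tr(\Sigma A)\le\|\Sigma\|\,\|A\|$. Hence the drift of $U$ is at most
\[
3\,\|\Sigma\|^{1/2}\|A\|^{3/2}-\|A\|^2 .
\]
Let $\tau$ be bounded. Because $U\ge0=U(0)$, localization and H\"older's inequality give
\[
g(\tau)=\E\int_0^\tau\|A\|^2\ud t\le3\,\|\Sigma\|^{1/2}\,\E\int_0^\tau\|A\|^{3/2}\ud t
\le3\,\|\Sigma\|^{1/2}g(\tau)^{3/4}(\E\tau)^{1/4}.
\]
As $g(\tau)$ is finite, we conclude that $g(\tau)\le81\,\|\Sigma\|^2\,\E\tau$.
\end{proof}

For isotropic priors and deterministic times, the bound $\E\|A(t)\|^2\le Kd$ is due to Guan \cite{Guan}; related eigenvalue estimates involving stopping times appear in \cite{KL2}. The stopping problem requires an arbitrary covariance and a bound proportional to $\E\tau$.

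\subsection{The minimal expected cost}

Recall the function $\ell$ of \eqref{E:lin}. The number $C_{\rm lin}:=\inf_{t\ge0}\{\ell(t)+ct\}$ is the least cost attainable with a deterministic duration and an affine estimate. It is also the value of $C_*$ for the Gaussian prior with covariance $\Sigma$.

\begin{proposition}\label{P:lccost}{\bf (Comparison with the Gaussian distribution.)}
For every log-concave prior, in every dimension, $C_{\rm lin}/K\le C_*\le C_{\rm lin}$.
\end{proposition}

\begin{proof}
The upper bound follows from \eqref{E:lin}. For the lower bound, we first show that
\begin{equation}\label{E:fixed}
\E\tr A(t)\ge\delta\,\ell(t),\qquad t>0,
\end{equation}
with a numerical constant $\delta>0$. For isotropic priors this is the usual entropy bound combined with (S).

Take $\Sigma$ diagonal, with entries $\lambda_1\ge\dots\ge\lambda_d$. Put $\ell_i:=\lambda_i/(1+t\lambda_i)$, so that $\ell:=\ell(t)=\sum_i\ell_i$. Write $\E(X_i-\hX_i(t))^2=\ell_ie^{-w_i}$, and note that $w_i\ge0$. The conditional entropy of $(X_1,\dots,X_n)$ given $Y(t)$ is at most $\frac12\sum_{i\le n}(\log(2\pi e\ell_i)-w_i)$. It is at least the unconditional entropy minus the mutual information of $X$ and $Y(t)$, and the latter is at most $\frac12\sum_{i\le d}\log(1+t\lambda_i)$. Marginals of $\mu$ are log-concave, so (S) gives
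\[
\sum_{i\le n}w_i\le Kn+\sum_{i>n}\log(1+t\lambda_i),\qquad 1\le n\le d .
\]
Let $n_0$ be the number of indices with $t\lambda_i>1$. Then $n_0\le2t\ell$, and $\log(1+t\lambda_i)\le2t\ell_i$ for $i>n_0$. Applying the last display with $\max\{n,n_0\}$ in place of $n$, we get $\sum_{i\le n}w_i\le K(n+t\ell)$ for all $n$. The $\ell_i$ decrease and $t\ell_1\le1$. Summation by parts, with $\ell_{d+1}:=0$, yields
\[
\sum_i\ell_iw_i\le K\sum_n(\ell_n-\ell_{n+1})(n+t\ell)=K(\ell+t\ell_1\ell)\le2K\ell .
\]
Jensen's inequality now gives $\sum_i\ell_ie^{-w_i}\ge e^{-2K}\ell$, which is \eqref{E:fixed}.

The error $Z$ of the best affine estimate at time $t$ is an affine image of $(X,W(t))$, hence log-concave. By Borell's lemma \cite{Borell}, $\E|Z|^4\le K_0^2\,\ell^2(t)$ with a numerical constant $K_0$. Since $\tr A(t)\le\E[|Z|^2\,|\,\F(t)]$, the $L^2$-norm of $\tr A(t)$ is at most $K_0\ell(t)$. Given a bounded $\tau$ with $\E\tau>0$, choose $t:=(2K_0/\delta)^2\,\E\tau$. By the supermartingale property, Cauchy--Schwarz and Markov's inequality,
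\[
\E\tr A(\tau)\ge\E[\tr A(t);\tau\le t]\ge\Big(\delta-K_0\sqrt{\P(\tau>t)}\Big)\ell(t)\ge\frac\delta2\,\ell(t).
\]
Hence $C(\tau)\ge(\ell(t)+ct)/K\ge C_{\rm lin}/K$. The case $\tau=0$ is immediate.
\end{proof}

\section{Three concrete prior distributions}\label{sec6}

\subsection{A case with intermediate rates: accumulating atoms}

Let $d=1$ and $\alpha>0$, and let $\mu$ give the point $x_k=2^{-k}$, $k\ge0$, a mass proportional to $x_k^\alpha$. In this subsection, $\kappa$ and the constants implicit in $\asymp$ may depend on $\alpha$. With $s=tx_k^2$,
\[
V(t,x_k)=x_k^2\;\frac{\sum_{i\le k}2^{\alpha i}(2^i-1)^2\,e^{-s(2^i-1)^2/2}}{\sum_{i\le k}2^{\alpha i}\,e^{-s(2^i-1)^2/2}} .
\]
For $s\ge1$ the denominator lies in $[1,\kappa]$. Also $(2^i-1)^2\ge1/4$ for $i\ne0$, with equality at $i=-1$. Hence $\kappa^{-1}e^{-s/8}\le V(t,x_k)/x_k^2\le\kappa e^{-s/16}$ for $s\ge1$. As $V$ is monotone in $t$, it follows that
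\[
\inf_{t\ge0}\{V(t,x_k)+ct\}\asymp c\,x_k^{-2}\log(2x_k^4/c)\qquad\text{when }x_k^4\ge c .
\]
When $x_k^4<c\le1$, take $t=c^{-1/2}$. The term with $2^i\le s^{-1/2}<2^{i+1}$ shows that the denominator is at least $\kappa^{-1}s^{-\alpha/2}$, while the numerator is at most $\kappa s^{-1-\alpha/2}$. The infimum is then $O(\sqrt c)$, and these atoms have total mass of order $c^{\alpha/4}$. Summing over $k$, we obtain from Theorem~\ref{T:cost}, as $c\downarrow0$,
\[
C_*\asymp\begin{cases}c^{1/2+\alpha/4},&0<\alpha<2,\\ c\log^2(1/c),&\alpha=2,\\ c\log(1/c),&\alpha>2.\end{cases}
\]
Thus every exponent between those of the two classical regimes occurs.

\subsection{An expanding continuation region: four points in the plane}

For $d=1$, it is proved in \cite[Section 5]{EKV} that a value of $\hX$ at which stopping is optimal remains so at all later times. We show that this fails for $d=2$.

Let $L>1$ and $\varepsilon:=1/(2L)$. Let $\nu_0$ be uniform on $\{(-1,0),(1,0)\}$, and let $\nu_1$ be the centered distribution on $\{(0,-\varepsilon),(0,L)\}$. Take $\mu=(1-w)\nu_0+w\nu_1$ and $y(t):=(0,t(L-\varepsilon)/2)$. The factor $\exp\{\ip u{y(t)}-t|u|^2/2\}$ equals $e^{-t/2}$ on the support of $\nu_0$, and $e^{-t/4}$ on that of $\nu_1$. Therefore
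\[
\mu_{t,y(t)}=(1-w_t)\nu_0+w_t\nu_1,\qquad\frac{w_t}{1-w_t}=\frac{w\,e^{t/4}}{1-w} .
\]
This posterior has mean zero for all $t$, and
\[
w_tL^2/3\le M(\mu_{t,y(t)})\le1+w_tL^4 .
\]
Choose $w$ so that $w_1=L^{-4}$, and let $K$ be the constant of Theorem~\ref{T:weak}. The index of $\mu_{t,y(t)}$ is at most $2K$ for $t\le1$, and at least $L^2/(12K)$ for all large $t$. Now take $c=2K$ and $L>5K$. At the estimate $\hX=0$, it is optimal to stop at early times and to continue at all late times. Letting $L\to\infty$ shows that the index can increase by an arbitrarily large factor.

\subsection{The price of dimension: an atom inside a Gaussian distribution}\label{spike}

Let $\nu$ be the standard Gaussian law on $\R^d$, and take $\mu=(1-p)\delta_0+p\nu$ with $p=cd^{-3/2}\le1/2$. Put $\mathbb Q:=\int\P_x\,\nu(\vd x)$ and $t_1:=1/(4\sqrt d)$. On $\F(t_1)$ we have
\[
D(\mathbb Q\,\|\,\P_0)=\frac d2\big(t_1-\log(1+t_1)\big)\le\frac1{64} .
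\]
By Pinsker's inequality, every $\tau$ satisfies $\P_0(\tau>t_1)\ge1/4$ or $\mathbb Q(\tau\le t_1)\ge1/2$. In the first case, $c\,\E\tau\ge ct_1/8$. In the second, the error is at least $p\,\E_{\mathbb Q}[d/(1+\tau)]\ge2pd/5$. Hence $C_*\ge c/(32\sqrt d)$.

On the other hand, $V(t,0)\le2pd\,(1+t)^{-d/2}$. The choice $t=d^{1/d}-1\le2(\log d)/d$ shows that the atom contributes at most $2c(1+\log d)/d$ to $R$. For $x\ne0$ we have $V(c^{-1/2},x)\to0$ as $c\downarrow0$, because the posterior weight of the atom is exponentially small in $c^{-1/2}$. Also $V(t,x)\le|x|^2+d$. By dominated convergence, the Gaussian component contributes $o(p)=o(c)$ to $R$. Consequently
\[
\liminf_{c\downarrow0}\frac{C_*}R\ge\frac{\sqrt d}{64\,(1+\log d)} ,
\]
so the factor $\sqrt d$ in Theorem~\ref{T:cost} can be lowered by at most a logarithm.

\begin{thebibliography}{99}

\bibitem{Alvo}
\textsc{Alvo, M.} (1977) Bayesian sequential estimation. {\it Ann. Statist.} {\bf 5}, 955--968.

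\bibitem{BC}
\textsc{Bain, A. \& Crisan, D.} (2009) {\em Fundamentals of Stochastic Filtering.} Springer, New York.

\bibitem{BW}
\textsc{Bayraktar, E. \& Wang, Y.} (2026) Convex order and preservation of convexity for Bayesian posterior updates. Preprint, arXiv:2609.05065.

\bibitem{Bhatia}
\textsc{Bhatia, R.} (1997) {\em Matrix Analysis.} Springer, New York.

\bibitem{BY67}
\textsc{Bickel, P.J. \& Yahav, J.A.} (1967) Asymptotically pointwise optimal procedures in sequential analysis. {\it Proc. Fifth Berkeley Symp. Math. Statist. Probab.} {\bf 1}, 401--413.

\bibitem{BY68}
\textsc{Bickel, P.J. \& Yahav, J.A.} (1968) Asymptotically optimal Bayes and minimax procedures in sequential estimation. {\it Ann. Math. Statist.} {\bf 39}, 442--456.

\bibitem{Borell}
\textsc{Borell, C.} (1974) Convex measures on locally convex spaces. {\it Ark. Mat.} {\bf 12}, 239--252.

\bibitem{EK}
\textsc{Ekstr\"om, E. \& Karatzas, I.} (2022) A sequential estimation problem with control and discretionary stopping. {\it Probab. Uncertain. Quant. Risk} {\bf 7}, 151--168.

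\bibitem{EKV}
\textsc{Ekstr\"om, E., Karatzas, I. \& Vaicenavicius, J.} (2022) Bayesian sequential least-squares estimation for the drift of a Wiener process. {\it Stochastic Process. Appl.} {\bf 145}, 335--352; arXiv:1901.05410.

\bibitem{EAM}
\textsc{El Alaoui, A. \& Montanari, A.} (2022) An information-theoretic view of stochastic localization. {\it IEEE Trans. Inform. Theory} {\bf 68}, 7423--7426.

\bibitem{Eldan}
\textsc{Eldan, R.} (2013) Thin shell implies spectral gap up to polylog via a stochastic localization scheme. {\it Geom. Funct. Anal.} {\bf 23}, 532--569.

\bibitem{ElK}
\textsc{El Karoui, N.} (1981) Les aspects probabilistes du contr\^ole stochastique. {\it Lecture Notes in Mathematics} {\bf 876}, 73--238.

\bibitem{Git}
\textsc{Gittins, J.C.} (1979) Bandit processes and dynamic allocation indices. {\it J. Roy. Statist. Soc. Ser. B} {\bf 41}, 148--177.

\bibitem{Guan}
\textsc{Guan, Q.} (2024) A note on Bourgain's slicing problem. Preprint, arXiv:2412.09075.

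\bibitem{KiS}
\textsc{Kiefer, J. \& Sacks, J.} (1963) Asymptotically optimum sequential inference and design. {\it Ann. Math. Statist.} {\bf 34}, 705--750.

\bibitem{KL}
\textsc{Klartag, B. \& Lehec, J.} (2025) Affirmative resolution of Bourgain's slicing problem using Guan's bound. {\it Geom. Funct. Anal.} {\bf 35}, 1147--1168.

\bibitem{KL2}
\textsc{Klartag, B. \& Lehec, J.} (2025) Thin-shell bounds via parallel coupling. Preprint, arXiv:2507.15495.

\bibitem{Letwin}
\textsc{Letwin, B.} (2026) The KLS constant is $O(\log^{1/4}n)$. Preprint, arXiv:2607.24164.

\bibitem{MT}
\textsc{Ma, M. \& Tzamos, C.} (2023) Buying information for stochastic optimization. {\it Proc. 40th International Conference on Machine Learning}; arXiv:2306.03607.

\bibitem{NS}
\textsc{Nishiyama, T. \& Sason, I.} (2020) On relations between the relative entropy and $\chi^2$-divergence, generalizations and applications. {\it Entropy} {\bf 22}, 563.

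\bibitem{Schwarz}
\textsc{Schwarz, G.} (1962) Asymptotic shapes of Bayes sequential testing regions. {\it Ann. Math. Statist.} {\bf 33}, 224--236.

\bibitem{Shir}
\textsc{Shiryaev, A.N.} (1978) {\em Optimal Stopping Rules.} Springer, New York.

\end{thebibliography}
\end{document}
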